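\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bd}{\partial}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Wh}{Wh}

\title{Splitting Arbitrary Line Patterns in Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cashen showed that the JSJ decomposition of a free group relative to finitely many cyclic subgroups can be read from the cut pairs of the associated line pattern. We construct a canonical decomposition relative to an arbitrary closed invariant set of lines, and show that it is universal for very small actions on $\R$--trees as well as for splittings.

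For recurrent patterns, which include the supports of all geodesic currents, we show that a vertex is rigid exactly when it cannot be cut by two points. If the pattern also has no cut point, then the decomposition depends only on its topology. Examples show that neither hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $F$ of finite rank $n\geq2$. A \emph{line} is an unordered pair of distinct points of $\bd F$. A \emph{line pattern}, or algebraic lamination, is a non-empty, closed, $F$--invariant set $L$ of lines. An element $g\neq1$ has an \emph{axis} $\bd g=\{g^{-\infty},g^\infty\}$. A \emph{multiword} is a finite set $w$ of non-trivial elements, and the translates of their axes form a pattern $L_w$.

The main theorem of Cashen \cite[Theorem 4.25]{Cas} builds the cyclic JSJ decomposition of $F$ relative to $w$ from the topology of $L_w$. Its non-cyclic vertices are surfaces or are rigid. Our goal is a theorem of this kind for every line pattern.

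A line is \emph{carried} by a finitely generated subgroup $H$ if both of its endpoints lie in $\bd H$. A free or cyclic splitting of $F$ is \emph{relative to $L$} (rel $L$) if every line of $L$ is carried by a vertex group. Cashen studies the quotient of $\bd F$ in which the endpoints of each line are identified. For a general pattern the Hausdorff quotient may be a point even though $F$ splits. This happens when $L$ consists of all lines carried by the vertex groups of a cyclic splitting. We therefore work in $\bd F$ itself.

\begin{definition}
A \emph{cut} of $L$ is a partition $W=(A,B,Z)$ of $\bd F$ into two non-empty open sets $A$ and $B$, the \emph{colors}, and a set $Z$ of at most two points, the \emph{rim}, such that no line of $L$ joins $A$ to $B$. It \emph{separates} a pair of points if one lies in $A$ and the other in $B$.

The cut is \emph{clopen} if $Z=\emptyset$. If $Z=\{z\}$ then $z$ is a \emph{cut point}. The cut is \emph{rational} if $Z=\bd g$ for some $g\neq1$ preserving both colors, and then $Z$ is a \emph{rational pair}. A rational pair is \emph{crossed} if some rational cut separates it, and \emph{uncrossed} otherwise.
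\end{definition}

Note that the cut points of Cashen's quotient space are rational pairs in this terminology.

A minimal action on an $\R$--tree $T$ without a global fixed point is \emph{very small} if arc stabilizers are trivial or maximal cyclic and tripod stabilizers are trivial. These actions make up the closure of Outer space. The \emph{dual lamination} $L(T)$ consists of the limits of axes $\bd g_k$ for which the translation lengths $\|g_k\|_T$ tend to $0$ \cite{CHL08}. An \emph{$L$--tree} is a very small tree $T$ with $L\subset L(T)$. For $L=L_w$ this says that $w$ is elliptic.

Let $G$ be a non-cyclic vertex group of a cyclic splitting rel $L$. The axes of the incident edge groups are its \emph{edge pairs}. The \emph{induced pattern} $L_G$ consists of the edge pairs and the lines of $L$ carried by $G$. We call $G$ a \emph{QH} vertex if it is the fundamental group of a compact surface whose boundary curves generate $L_G$.

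\begin{theorem}[Decomposition Theorem]\label{thm:jsj}
Let $L$ be any line pattern such that $F$ does not split freely rel $L$. There is a canonical cyclic splitting $\Gamma$ of $F$ rel $L$, possibly trivial, with the following properties.
\begin{enumerate}
\item Each edge joins a cyclic vertex to a non-cyclic one. The cyclic vertex groups are the stabilizers of the uncrossed rational pairs.
\item A non-cyclic vertex group $G$ that is not QH does not split rel $L_G$ over the trivial group or a maximal cyclic subgroup. Either there is no $L_G$--tree, and we call $G$ \emph{rigid}, or there are $L_G$--trees and all have dense orbits, and we call $G$ \emph{exotic}.
\item If $F$ splits over $\gen g$ rel $L$, then $g$ lies in a cyclic or QH vertex group.
\item Every $L$--tree $T$ has a common refinement with the Bass--Serre tree of $\Gamma$. The cyclic vertex groups are elliptic in $T$. Every other vertex group $G$ is elliptic or has an $L_G$--tree as its minimal subtree. Every choice of such actions for the vertices of $\Gamma$, not all elliptic, occurs.
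\item If each rational pair is the rim of only finitely many rational cuts, then rigid and exotic vertices have no cyclic splittings rel $L_G$. If $L=L_w$, then $\Gamma$ is Cashen's decomposition and no vertex is exotic.
\end{enumerate}
\end{theorem}

For a multiword, rigidity is detected by the absence of cuts, and the whole decomposition is determined by the topology. Both statements survive when periodicity is weakened to recurrence. A line $\ell$ is \emph{recurrent} if $g_k\ell\to\ell$ for some sequence of distinct $g_k\in F$. A pattern is \emph{recurrent} if its recurrent lines are dense in it. Examples are the patterns generated by arbitrary families of elements or subgroups, the minimal patterns, and, by Poincar\'e recurrence, the supports of geodesic currents.

\begin{theorem}[Splitting Theorem]\label{thm:split}
A recurrent pattern $L$ has a cut if and only if $F$ has a non-trivial free or cyclic splitting rel $L$, or there is an $L$--tree, or $L$ is the boundary pattern of a three-holed sphere. In Theorem~\ref{thm:jsj}, if $L$ is recurrent, then a non-cyclic vertex $G$ is rigid if and only if $L_G$ has no cut.
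\end{theorem}

\begin{theorem}[Topological Invariance]\label{thm:top}
Let $L$ and $L'$ be recurrent patterns without cut points in free groups $F$ and $F'$. Every homeomorphism $\bd F\to\bd F'$ that takes $L$ to $L'$ takes uncrossed rational pairs to uncrossed rational pairs. It induces an isomorphism of Bass--Serre trees preserving the types cyclic, QH, rigid, and exotic.
\end{theorem}

Theorem~\ref{thm:top} applies to the patterns of \cite[Theorem 4.25]{Cas} and to every recurrent pattern containing one of them.

A geodesic current is \emph{filling} if it has positive intersection with every very small tree. By Kapovich and Lustig \cite{KL}, its intersection with $T$ vanishes exactly when its support lies in $L(T)$. So Theorem~\ref{thm:split} gives:

\begin{corollary}
Let $L$ be the support of a non-zero current. Suppose that $F$ has no non-trivial free or cyclic splitting rel $L$, and that $L$ is not the boundary pattern of a three-holed sphere. Then the current is filling if and only if $L$ has no cut.
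\end{corollary}

\subsection{First Examples}

\begin{example}
The attracting lamination of a fully irreducible automorphism is minimal, is carried by no finitely generated subgroup of infinite index, and is dual to the repelling tree \cite{BFH}. Its decomposition is a single exotic vertex.
\end{example}

\begin{example}\label{ex:deep}
Let $F=\gen{c,x_0,y_0}$, put $c_k=c^{2^k}$, and define
\[x_{k+1}=x_kc_ky_kc_k,\qquad y_{k+1}=x_kc_k.\]
Each $\{c,x_k,y_k\}$ is a basis. Let $L$ consist of the lines all of whose subwords occur in some $x_k$. The word $x_{k+2}$ begins with $x_k$ and contains $c_kx_kc_k$ and $c_ky_kc_k$. Hence $L$ is the orbit closure of a recurrent line containing every $x_k$.

Suppose a free factor $H$ carries this line. Since $H$ is malnormal, at most one vertex of its Stallings graph lies on a cycle labelled by a power of $c$. For large $k$, every path labelled $c_k$ stays at that vertex. Then $c$, $x_k$, and $y_k$ are loops there, so $H=F$. Thus $F$ does not split freely rel $L$.

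On the other hand, $F=\gen c*_{\gen{c_k}}\gen{c_k,x_k,y_k}$ is a splitting rel $L$ for every $k\geq1$, because $x_m$ is elliptic in it for $m\geq k$. This is an infinite folding sequence of the kind studied by Dunwoody \cite{Dun}. So $\bd c$ is the rim of infinitely many rational cuts, and no single splitting displays them all. This is why part (2) of Theorem~\ref{thm:jsj} refers to maximal cyclic subgroups.

Now let $F'$ be a finite index subgroup that meets $\gen c$ in $\gen{c_k}$. It has the same boundary and the same recurrent pattern. By the construction in Section~\ref{sec:sides}, the vertex $\bd c$ of its Bass--Serre tree has valence at least $2^k$. Hence Theorem~\ref{thm:top} fails without the hypothesis on cut points.
\end{example}

\begin{example}
Let $F=H*\gen a$ with $H$ non-cyclic, and let $\zeta\in\bd H$ have trivial stabilizer. Let $L$ consist of the lines carried by conjugates of $H$ and the orbit of $\{\zeta,a\zeta\}$. Each edge of the free splitting with vertex group $H$ and stable letter $a$ is crossed by just one line of $L$, so $\zeta$ is a cut point. In an $L$--tree or a splitting rel $L$, the group $H$ fixes a point $x$. Also $ax=x$, since otherwise a cut at a point between $x$ and $ax$ would separate $\zeta$ from $a\zeta$ (see Lemma~\ref{lem:trees}). So there are no $L$--trees and no non-trivial splittings. Theorem~\ref{thm:split} fails without recurrence.
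\end{example}

We do not decide whether Theorem~\ref{thm:top} holds for recurrent patterns that have cut points but satisfy the finiteness condition of Theorem~\ref{thm:jsj}(5).

\subsection{Outline}
Section~\ref{sec:rational} shows that finitely many rational cuts of $L$ can always be captured by a multiword, and gives a way to close up irrational cuts. In Section~\ref{sec:splittings} we obtain $\Gamma$ from Cashen's decompositions for a sequence of multiwords, so his theorem is an ingredient of ours. In Section~\ref{sec:recurrent} we produce an $\R$--tree from a single cut. In Section~\ref{sec:top} we recognize the uncrossed rational pairs without using the group action.

\subsection{Earlier Work}
The use of cut points and cut pairs to find splittings goes back to Otal \cite{Ota} and Bowditch \cite{Bow}. Haulmark and Hruska \cite{HH} extended Cashen's theorem to relatively hyperbolic pairs. Guirardel and Levitt \cite{GL} construct JSJ decompositions algebraically, relative to arbitrary families of subgroups, and also over maximal cyclic subgroups. In these works the relative data are subgroups, whereas the lines of a pattern need not be carried by any finitely generated subgroup of infinite index. The closest model for our vertex types is the decomposition of a geodesic current on a surface, due to Burger, Iozzi, Parreau, and Pozzetti \cite{BIPP}. Other borrowed ideas are credited where they occur.

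\section{Preliminaries}

\subsection{Cuts}
A set is \emph{monochrome} for a cut if it lies in one color. Two cuts are \emph{nested} if a color of one is disjoint from a color of the other. They are \emph{linked} if each separates the rim of the other.

\begin{lemma}\label{lem:nest}
Let $W=(A,B,Z)$ and $W'=(A',B',Z')$ be cuts of $L$.
\begin{enumerate}
\item If $L$ has no clopen cut, $Z\subset A'$, and $Z'\subset A$, then $B'\subset A$.
\item If $L$ has no cut point, $Z\neq Z'$, and $Z\cap B'=\emptyset$, then $(B'\cup Z')\sm Z$ is monochrome for $W$.
\end{enumerate}
In particular, if $L$ has no cut point and $Z\neq Z'$, then the cuts are linked as soon as one separates the rim of the other, and otherwise they are nested.
\end{lemma}

\begin{proof}
Let $Z''=(Z\cap(B'\cup Z'))\cup(Z'\cap B)$. This set contains the frontier of the open set $B\cap B'$, and the far endpoint of every line of $L$ leaving it. So if $B\cap B'\neq\emptyset$ and $|Z''|\leq1$, there is a cut with rim $Z''$. In (1) we have $Z''=\emptyset$.

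In (2), if $W$ separated $Z'$, this remark would show that both $B\cap B'$ and $A\cap B'$ are empty, which is absurd. We may therefore assume $Z'\sm Z\subset A$. Then $Z''=Z\cap Z'$ has at most one point, so $B\cap B'=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $L$ be recurrent, and let $O$ be an open subset of $L$ whose lines all have an endpoint in a fixed finite set. Then $O$ is a finite set of axes, and no other line of $L$ shares an endpoint with one of them.
\end{lemma}

\begin{proof}
Let $\ell\in O$ be recurrent, with $g_k\ell\to\ell$. After passing to a subsequence, all $g_k$ send one endpoint of $\ell$ to the same point. Then $g_k=c^{m_k}g_1$ for some $c\neq1$, with $|m_k|\to\infty$, so $\ell=\lim c^{m_k}g_1\ell=\bd c$. Only finitely many axes meet the given finite set, and they are dense in $O$. So $O$ is finite and its lines are isolated in $L$. Any other line with an endpoint in $\bd c$ has translates converging to $\bd c$.
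\end{proof}

\subsection{Whitehead Graphs}
A \emph{model tree} is a simplicial tree $\tree$ with a free cocompact $F$--action and all valences at least three. We identify lines with geodesics in $\tree$. A \emph{half-tree} is a component of the complement of an open edge, and we identify it with its set of ends. The \emph{branches} of a line are the half-trees hanging off it.

The \emph{Whitehead graph} $\Wh(v)$ has a vertex for each edge at $v$. Two are joined when a line of $L$ passes through both. We call $\tree$ \emph{taut} if every $\Wh(v)$ is connected after the removal of any one vertex. The next lemma is a form of \cite[Lemma 2.16]{Cas}, which is due to Otal and Martin.

\begin{lemma}\label{lem:taut}
If $\tree$ is taut, then a half-tree that misses the rim of a cut is monochrome. Consequently $L$ has no cut point. A cut is then the same as a line with a non-constant coloring of its branches such that no line of $L$ joins the two colors.
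\end{lemma}

\begin{proof}
Suppose the half-tree is not monochrome. By compactness it contains a half-tree that is not monochrome but whose children all are. The Whitehead graph at its root, with the parent direction removed, is then disconnected. For the second statement, note that the complement of a point is an increasing union of half-trees.
\end{proof}

\subsection{Vertex Groups}
We recall some standard facts about a free or cyclic splitting; compare \cite[Section 1]{Bow}. An oriented edge $e$ of the Bass--Serre tree, with stabilizer $F_e$, divides $\bd F\sm\bd F_e$ into two open sets, a near side $A_e$ and a \emph{far side} $B_e$. Both are non-empty if $e$ is in the minimal subtree. The splitting is rel $L$ exactly when these partitions are cuts of $L$, and we call them \emph{edge cuts}.

If $H$ is the stabilizer of a vertex, then the far sides of the edges leaving that vertex partition $\bd F\sm\bd H$, and their diameters tend to zero. Finally, the convex hulls of the limit sets of the vertex groups form a locally finite family in a model tree.

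\begin{lemma}\label{lem:vertex}
Let $H$ be a non-cyclic vertex group of a cyclic splitting rel $L$.
\begin{enumerate}
\item A cut of $L_H$ whose rim is an edge pair, or misses all edge pairs, extends to a cut of $L$ with the same rim. The extension is $H$--equivariant. This applies to all clopen and rational cuts.
\item Suppose $L$ has no cut point, and let $W$ be a cut with rim $Z$. Obtain $Z_H$ from $Z$ by replacing each point in a far side $B_e$ by a point of $\bd F_e$. The coloring of $\bd H\sm Z_H$ by $W$ is constant or is a cut of $L_H$. If $Z\subset\bd H$, it determines $W$ on every $B_e$ with $\bd F_e\neq Z$.
\item If $L$ is recurrent, then so is $L_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $B_e$ the color of $\bd F_e$, or the first color if $\bd F_e$ is the rim. The new colors are open because the diameters of the $B_e$ tend to zero. A line of $L$ that starts in $B_e$ ends in $B_e\cup\bd F_e$.

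(2) If $B_e$ misses $Z$ and $\bd F_e\neq Z$, then $(B_e\cup\bd F_e)\sm Z$ is monochrome by Lemma~\ref{lem:nest}(2). Every other edge pair meets $Z_H$.

(3) A line $\ell\in L_H$ that is not an edge pair is carried by no other vertex group. By local finiteness, the same holds for all lines of $L$ close to $\ell$. In particular, $g\in H$ whenever $g\ell$ is close enough to $\ell$. So $\ell$ is a limit of recurrent lines of this kind, and these are recurrent under $H$.
\end{proof}

\subsection{Multiwords}
By \cite[Theorem 2.17]{Cas}, $F$ splits freely rel $w$ exactly when $L_w$ has a clopen cut. If it does not, Whitehead's algorithm gives a taut Cayley tree, so $L_w$ has no cut point. We need Cashen's results in the following form.

\begin{theorem}[Cashen]\label{thm:cashen}
Suppose $F$ does not split freely rel $w$, and let $\Gamma_w$ be its relative JSJ decomposition.
\begin{enumerate}
\item $\Gamma_w$ is bipartite. Each non-cyclic vertex is QH, or else its induced pattern has no cut.
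\item The cyclic vertices of the Bass--Serre tree are the uncrossed rational pairs. Each has finite valence, at least two. The far sides at $Z$ are the minimal colors of cuts with rim $Z$.
\item The crossed rational pairs are the axes of the non-peripheral elements of QH vertex groups. Each is the rim of exactly one cut. Two of them belong to the same vertex if and only if they are joined by a chain of linked rational cuts.
\item If $L_w$ has a cut, then it has a rational cut, and either $F$ splits over a cyclic group rel $w$ or $L_w$ is the boundary pattern of a three-holed sphere.
\end{enumerate}
\end{theorem}

\begin{proof}
This translates \cite[Proposition 4.13, Theorems 4.14 and 4.25]{Cas}. The image of the rim of a cut disconnects Cashen's quotient space, so his rigid vertices have no cuts. The preimages of his cut points and uncrossed cut pairs are rational pairs. They are uncrossed in our sense by \cite[Lemma 2.3]{Cas}.

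By Lemma~\ref{lem:nest}, any other rational pair is separated by no edge cut, so it is carried by a non-cyclic vertex group $G$. By Lemma~\ref{lem:vertex}(2), a cut with this rim restricts to a cut of the induced pattern and is determined by the restriction. Thus $G$ is QH, and its quotient space is a circle. A point does not cut a circle, and two points cut it in exactly one way. Conversely, these cuts extend to $F$ by Lemma~\ref{lem:vertex}(1). Any two non-peripheral axes of $G$ are crossed by a third, and an extended cut separates no pair belonging to another vertex.
\end{proof}

\subsection{Real Trees}
Let $T$ be very small. By Levitt \cite{Lev} (see also \cite[Remark 2.1]{CHL08}), $T$ collapses onto a very small simplicial tree $S$, possibly a point, by a map that is injective over open edges. The preimage of a vertex is a \emph{vertex tree} $Y$. Its stabilizer $H$ acts on it with dense orbits, and hence with trivial arc stabilizers \cite{LL}.

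Elements of small translation length are elliptic in $S$. So, by local finiteness, $L(T)$ is the union of the $L(Y)$. Here $L(Y)$ consists of all lines carried by $H$ when $Y$ is a point.

Suppose $Y$ is not a point. Let $\widehat Y$ be its metric completion together with its ends, in the topology generated by the \emph{directions}, that is, the components of complements of points. A line has \emph{bounded image} in a tree if the group elements along it move a base point a bounded distance. We use three results.
\begin{itemize}
\item Every orbit map $H\to Y$ extends continuously to the same surjection $Q\colon\bd H\to\widehat Y$ \cite{LL,CHL07}.
\item $L(Y)$ is the set of lines on which $Q$ is constant. It contains every recurrent line with bounded image in $Y$ \cite[Theorem 1.1]{CHL08}.
\item All but countably many fibers of $Q$ have at most two points. This follows from the finiteness of the $Q$--index \cite{CH}.
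\end{itemize}
Extend $Q$ to $\bd F$ by sending each far side $B_e$ to the point where $e$ is attached to $Y$. The diameters of the far sides tend to zero, so this continuously extends an orbit map $F\to T$ followed by projection to $Y$.

Call $x\in T$ \emph{generic} in either of two cases. If $x$ lies in an open edge, let $W_x$ be the edge cut. If $x$ lies in a vertex tree, has trivial stabilizer, has exactly two directions, and has at most two preimages under $Q$, let $W_x$ have rim $Q^{-1}(x)$ and as colors the preimages of the two directions. Write $Z_x$ for the rim of $W_x$. All but countably many points of $T$ are generic.

\begin{lemma}\label{lem:trees}
Let $T$ be very small and let $p\in T$.
\begin{enumerate}
\item Each $W_x$ is a cut of $L(T)$. If $g_k\to\xi\notin Z_x$, then $g_kp$ is eventually in the direction at $x$ given by the color of $\xi$.
\item A line outside $L(T)$ is separated by $W_x$ for all generic $x$ in some arc.
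\item Let $G<F$ be finitely generated, non-cyclic, and not elliptic, with minimal subtree $T_G$. Every line of $L(T)$ carried by $G$ lies in $L(T_G)$.
\item If $L$ is recurrent and its recurrent lines have bounded image in $T$, then there is an $L$--tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the descriptions of $L(T)$ and $Q$ above.

(3) Suppose such a line is not in $L(T_G)$. Apply (2) to $T_G$ to get an arc. By (1), applied to both trees, $Z_x$ contains an endpoint $\xi$ of the line for all but countably many $x$ in this arc. Rims belonging to distinct points of a vertex tree are disjoint, so some such $x$ lies in an edge. A non-trivial element of $G$ then fixes both this edge and $\xi$. It preserves the colors of the cut of $\bd G$ at $x$, so $\xi$ is in the closure of both colors. But that cut separates our line, a contradiction.

(4) If $S$ is a point, then $T$ is an $L$--tree. Otherwise we claim that $S$ is one. Suppose the edge cut of $e$ separates a recurrent line $\ell\in L$, with $g_k\ell\to\ell$. Then $\ell$ is separated by the cut of $g_k^{-1}e$ for all large $k$. Since $\ell$ has bounded image, only finitely many of these edges are distinct. So infinitely many $g_k$ lie in one coset of $F_e$. As in Lemma~\ref{lem:open} this gives $\ell=\bd F_e$, which is absurd.
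\end{proof}

\section{Rational Cuts}\label{sec:rational}

\subsection{Approximation by Multiwords}
The next proof uses orientations of cuts, as in Sageev's cube complex construction, and the words of length three used by Cashen and Manning \cite{CM}.

\begin{proposition}\label{prop:approx}
Let $\mathcal S$ be a finite set of clopen or rational cuts of the empty set of lines. Let $\Lambda(\mathcal S)$ be the set of lines separated by no translate of a member of $\mathcal S$. There is a multiword $w$, possibly empty, such that $L_w\subset\Lambda(\mathcal S)$ and such that $L_w$ and $\Lambda(\mathcal S)$ have the same cuts.
\end{proposition}

\begin{proof}
Fix a model tree. For each $W\in F\mathcal S$ choose, equivariantly, a subtree $K_W$ on which the stabilizer of $W$ acts cocompactly and whose complementary half-trees are monochrome. A large ball or a large neighborhood of the rim will do. Each vertex lies in finitely many $K_W$.

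Let $\sigma$ choose a color $\sigma(W)$ for every $W\in F\mathcal S$. Let $\tree_\sigma$ be the intersection, over all $W$, of the subtrees formed by $K_W$ and its complementary half-trees of color $\sigma(W)$. A vertex $v\in\tree_\sigma$ determines $\sigma(W)$ whenever $v\notin K_W$. So each vertex lies in $\tree_\sigma$ for only finitely many $\sigma$. Hence there are finitely many orbits of $\sigma$ with $\tree_\sigma\neq\emptyset$, and the stabilizer $H_\sigma$ acts cocompactly on $\tree_\sigma$.

A line lies in $\tree_\sigma$ exactly when, for every $W$, both endpoints lie in the union of $\sigma(W)$ and the rim of $W$. Therefore $\Lambda(\mathcal S)$ is the set of lines carried by the finitely generated groups $H_\sigma$.

From each orbit take one $H_\sigma$. If it is infinite cyclic, put a generator in $w$. If it is non-cyclic, choose a basis, and put in $w$ finitely many cyclically reduced words that together contain every reduced word of length three. The Cayley tree of $H_\sigma$ is taut for these words. Along any line in it, each branch at a vertex is joined to each branch at the next vertex. By Lemma~\ref{lem:taut}, this pattern in $H_\sigma$ has no cut. So a cut of $L_w$ separates no line carried by $H_\sigma$.
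\end{proof}

\begin{corollary}\label{cor:approx}
$F$ splits freely rel $L$ if and only if $L$ has a clopen cut. If it does not, there are multiwords $w_1,w_2,\dots$ such that every cut of $L_{w_k}$ is a cut of $L_{w_{k+1}}$ and of $L$, and every rational cut of $L$ is a cut of some $L_{w_k}$.
\end{corollary}

\begin{proof}
If $\mathcal S$ consists of cuts of $L$, then $L\subset\Lambda(\mathcal S)$. So cuts of $L_w$ are cuts of $L$, and splittings rel $w$ are rel $L$. Apply this to one clopen cut, or to the first $k$ of the countably many rational cuts.
\end{proof}

Suppose $F$ does not split freely rel $L$. Any two rational cuts are then cuts of some $L_{w_k}$, which has no cut point. So \emph{Lemma~\ref{lem:nest}(2), its consequences, and Lemma~\ref{lem:vertex}(2) hold for rational cuts, even when $L$ has cut points.}

\subsection{Closing Up}
The following takes the place of the Rational Approximation Lemma of \cite{Cas}, whose proof counts the lines through an edge.

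\begin{lemma}[Closing Lemma]\label{lem:close}
Let $W'=(A',B',\{a,b\})$ be a cut of $L$, and suppose $g(B'\cup\{a,b\})\subset B'$. Put $R=(B'\cup\{a,b\})\sm gB'$. Let $W=(A,B,Z)$ be a cut of $L$ with $Z\cap R=\emptyset$, with $a,ga\in A$, and with $b,gb\in B$. Then $\bd g$ is a rational pair.
\end{lemma}

\begin{proof}
We have $g^\infty\in B'$ and $g^{-\infty}\in A'$. The compact sets $g^kR$ form a locally finite cover of $\bd F\sm\bd g$. Consecutive ones meet in a translate of $\{a,b\}$, and the others are disjoint. Hence
\[\bigcup_kg^k(A\cap R)\quad\text{and}\quad\bigcup_kg^k(B\cap R)\]
partition $\bd F\sm\bd g$ into two non-empty $g$--invariant sets. They are relatively closed, and therefore open. A line of $L$ is separated by no $g^kW'$, so if it misses $\bd g$, then both of its endpoints lie in one $g^kR$. It is not separated by $g^kW$, so it does not join the two sets.
\end{proof}

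\begin{lemma}\label{lem:cross}
Let $I$ be an arc in a vertex tree $Y$ of an $L$--tree. If a cut $W=(A,B,Z)$ of $L$ separates $Z_t$ for all but countably many $t\in I$, then $W$ separates a rational pair.
\end{lemma}

\begin{proof}
Call $t\in I$ \emph{good} if it is generic and $Z_t=\{a_t,b_t\}$ with $a_t\in A$ and $b_t\in B$. Let $\pi\colon\bd F\to I$ be $Q$ followed by projection. Fix a good interior point $t\notin\pi(Z)$, and a small open arc $J\subset I$ around it that misses $\pi(Z)$.

Let $f$ be an equivariant map, linear on edges, from a Cayley tree of the stabilizer $H$ to $Y$. If $y\in J$ is generic and $f^{-1}(y)$ is finite, then the two directions at $y$ define a clopen partition of $\bd H$ that agrees with $W_y$ off $Z_y$. Since $Q$ is onto, different $y$ give different partitions. There are only countably many clopen sets, so $f^{-1}(y)$ is infinite for almost every $y\in J$. Thus, for some edge $e$, the lengths of the sets $J\cap hf(e)$, $h\in H$, have infinite sum. It follows that some generic point has at least five translates that are good points of $J$.

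Such a translation can match up the two directions in two ways, and the two rim points in two ways. Comparing two of the five, we find $h\neq1$ and good points $s,hs\in J$ such that $h$ preserves the orientation of $I$ at $s$, and $ha_s=a_{hs}$ and $hb_s=b_{hs}$. Lemma~\ref{lem:close} applies with $W'=W_s$ and $R=\pi^{-1}[s,hs]$. So $\bd h$ is a rational pair.

Shrink $J$ to $t$ to get sequences $h_k$ and $s_k$. The translation lengths of the $h_k$ are positive and tend to zero, so we may assume $h_k\to\alpha$ and $h_k^{-1}\to\beta$ with $\alpha,\beta\in\bd F$. By continuity of $Q$, both $a_{s_k}$ and $h_ka_{s_k}$ tend to $a_t$, and both $b_{s_k}$ and $h_kb_{s_k}$ tend to $b_t$. Since $h_k$ converges to $\alpha$ locally uniformly away from $\beta$, we get $\{\alpha,\beta\}=\{a_t,b_t\}$. Therefore $\bd h_k\to Z_t$, and $W$ separates $\bd h_k$ for large $k$.
\end{proof}

\section{Splittings}\label{sec:splittings}

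In this section $F$ does not split freely rel $L$. Take $w_k$ as in Corollary~\ref{cor:approx}, and write $\Gamma_k=\Gamma_{w_k}$.

\subsection{Crossed and Uncrossed Pairs}

\begin{lemma}\label{lem:stable}
There are at most $3n-2$ orbits of uncrossed rational pairs. For large $k$, the patterns $L$ and $L_{w_k}$ have the same crossed pairs and the same uncrossed pairs, and the QH vertex groups of $\Gamma_k$ do not depend on $k$.
\end{lemma}

\begin{proof}
By Euler characteristic, $\Gamma_k$ has at most $n-1$ non-cyclic vertices, each of rank at most $n$. Its underlying graph has first Betti number at most $n$, so
\begin{equation}\label{eq:valence}
\sum_{v\text{ cyclic}}(\operatorname{valence}(v)-1)\leq2n-2.
\end{equation}
At a cyclic vertex of valence one the edge group is a proper subgroup. So $F$ maps onto a free product with one non-trivial finite factor for each such vertex. By Grushko's theorem there are at most $n$ of them. Hence $\Gamma_k$ has at most $3n-2$ cyclic vertices. Each uncrossed pair of $L$ is an uncrossed pair of $L_{w_k}$ for large $k$, which proves the first claim.

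Divide the crossed pairs of a pattern into classes, two being equivalent if they are joined by a chain of linked rational cuts. For $L_{w_k}$ the classes correspond to QH vertices, and their stabilizers are the vertex groups. A class $\mathcal K$ for $L$ is an increasing union of classes $\mathcal K_k$ for $L_{w_k}$, so there are at most $n-1$ orbits of classes for $L$.

The stabilizers of the $\mathcal K_k$ form an ascending chain of subgroups of rank at most $n$. By Takahasi's theorem \cite{Tak}, such a chain is eventually constant, say equal to $G$. From then on, $\mathcal K_k$ consists of all axes of $G$ apart from finitely many $G$--orbits. So $\mathcal K_k$ is eventually constant too.
\end{proof}

\subsection{The Sides of an Uncrossed Pair}\label{sec:sides}
Let $Z$ be an uncrossed pair with stabilizer $\gen c$. The colors of rational cuts with rim $Z$, together with $\emptyset$ and $\bd F\sm Z$, form a Boolean algebra $\mathcal B$. It is the increasing union of the finite algebras $\mathcal B_k$ defined by the $L_{w_k}$.

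The minimal non-empty $c$--invariant members of $\mathcal B_k$ correspond to edges of $\Gamma_k$, so their number is bounded by \eqref{eq:valence}. Thus $\bd F\sm Z$ is partitioned into finitely many minimal $c$--invariant members of $\mathcal B$. Call one of these \emph{deep} if it contains infinitely many members of $\mathcal B$. The \emph{sides} of $Z$ are the deep sets, together with the atoms of $\mathcal B$ contained in the sets that are not deep. They form a finite partition of $\bd F\sm Z$.

\begin{proposition}\label{prop:gamma}
There is a unique bipartite cyclic splitting $\Gamma$ rel $L$ in whose Bass--Serre tree the cyclic vertices are the uncrossed pairs, and the far sides at each such pair are its sides. For a non-cyclic vertex group $G$ of $\Gamma$, the pattern $L_G$ has no clopen cut, and one of the following holds.
\begin{enumerate}
\item $G$ is a QH vertex group of $\Gamma_k$ for large $k$, and $L_G$ is the boundary pattern of the surface.
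\item The rim of every rational cut of $L_G$ is the pair of an edge given by a deep side, and the cut is not invariant under that edge group. Every such edge pair is the rim of infinitely many cuts of $L_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $k$ so large that Lemma~\ref{lem:stable} applies and every side belongs to $\mathcal B_k$. The far sides at $Z$ in $\Gamma_k$ are then the sides that are not deep, and one $\gen c$--orbit of atoms inside each deep side.

Suppose an edge of such an orbit leads to a QH vertex group $G$. Then the orbit has $[\gen c:G\cap\gen c]$ elements. The same holds for all larger $k$, since $G$ remains a vertex group adjacent to $Z$. This contradicts depth. So these edges do not lead to QH vertices.

Fold each of these orbits to a single edge, equivariantly. This replaces an edge group $\gen{c^d}$ by $\gen c$ and the adjacent group $G$ by $G*_{\gen{c^d}}\gen c$. The far side of the new edge is the deep side. Other far sides and the QH vertex groups do not change. This gives $\Gamma$. If $Z$ has just one side, we keep it as a leaf of the tree.

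For uniqueness, note that edges are pairs $(Z,X)$ with $X$ a side of $Z$. Edges $(Z,X)$ and $(Z',X')$ with $Z\neq Z'$ share a vertex exactly when $Z'\subset X$, $Z\subset X'$, and no third uncrossed pair has $Z$ and $Z'$ in different sides.

A clopen cut of $L_G$ would extend to a clopen cut of $L$. Suppose $G$ is a QH vertex of $\Gamma_k$. A line of $G$ that is not a boundary line is crossed by a non-peripheral axis. So it is separated by a rational cut of $L$, and does not lie in $L_G$. Every boundary line lies in $L_G$, since otherwise an essential arc with both ends on an omitted boundary curve would give a clopen cut. This is (1).

Let $G$ be any other non-cyclic vertex group. A rational cut of $L_G$ extends to a rational cut of $L$. Its rim $Z$ is uncrossed, because a non-peripheral element of a QH vertex group fixes no other vertex. A non-trivial element fixes at most one cyclic vertex, so $Z$ is adjacent to $G$, and $\bd G\sm Z$ lies in one side $X$. Since $X$ is not monochrome, it is deep and the cut is not $c$--invariant. Conversely, if $X$ is deep, then the rational cuts with rim $Z$ color it in infinitely many ways. By Lemma~\ref{lem:vertex}(2), their restrictions to $\bd G$ are distinct.
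\end{proof}

\subsection{Universality}

\begin{lemma}\label{lem:elliptic}
The stabilizer of an uncrossed pair is elliptic in every $L$--tree $T$.
\end{lemma}

\begin{proof}
Let $W=(A,B,\bd c)$ be a $c$--invariant cut with uncrossed rim. The edge cuts of $T$ are rational, since $L$ has no clopen cut. None separates $\bd c$, so $c$ preserves a vertex tree $Y$. Suppose it is hyperbolic there, and let $\pi$ be $Q$ followed by projection to its axis in $Y$. By continuity and equivariance of $Q$, only $c^{\pm\infty}$ map to the ends of this axis.

Let $t$ be a generic point of the axis, and suppose that $Z_t$ misses $B$. Then so does $Z_{ct}$, and $U=B\cap\pi^{-1}[t,ct]$ is clopen. It is non-empty because its $\gen c$--translates cover $B$. No line of $L$ leaves $U$, since $Q$ is constant on each line and $W$ is a cut. This gives a clopen cut, a contradiction. Likewise $Z_t$ meets $A$.

By Lemma~\ref{lem:cross}, $W$ separates a rational pair. Then $\bd c$ is crossed, by Lemma~\ref{lem:nest}, which is a contradiction.
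\end{proof}

\begin{proposition}\label{prop:compat}
Every $L$--tree $T$ has a common refinement with the Bass--Serre tree of $\Gamma$.
\end{proposition}

\begin{proof}
Leaves play no role, so let $T'$ be the minimal subtree of the Bass--Serre tree. We may assume it is not a point. Let $W'$ be an edge cut of $T'$, with rim $Z'$. We claim that every arc of $T$ contains a generic $x$ such that $W_x$ and $W'$ are nested.

First let $x$ lie in an edge. If $Z_x\neq Z'$, the cuts are nested because $Z'$ is uncrossed. If $Z_x=Z'$, then $W_x$ is invariant under the whole stabilizer of $Z'$, because $T$ is very small. So the sides of $Z'$ are monochrome, and again the cuts are nested.

Next take an arc in a vertex tree. By Lemma~\ref{lem:elliptic}, $Q(Z')$ is a single point, so $Z'$ is monochrome for $W_x$ at all other generic $x$. If none of these cuts were nested with $W'$, then $W'$ would separate each $Z_x$, by Lemma~\ref{lem:nest}(1). By Lemma~\ref{lem:cross}, $Z'$ would be crossed. This proves the claim.

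Both actions are irreducible, so there are three pairwise non-commuting elements that are hyperbolic in both trees. Let $\xi_1,\xi_2,\xi_3\in\bd F$ be their attracting points. Let $p\in T$ and $p'\in T'$ be the centers of their attracting ends. For each $g\in F$, at least two of the $g\xi_i$ have the $W_x$--color of the direction containing $gp$. At least two have the $W'$--color of the direction containing $gp'$. So these two colors intersect.

Suppose four elements of $F$ were divided into two pairs by an arc of $T$, and into two different pairs by an edge of $T'$. Then no cut along that arc would be nested with that edge cut, contrary to the claim. Hence the pseudometric $d(gp,hp)+d(gp',hp')$ on $F$ satisfies the four point condition. So $\|\cdot\|_T+\|\cdot\|_{T'}$ is the length function of an $\R$--tree. Two minimal irreducible trees have a common refinement whenever the sum of their length functions is a length function \cite[Appendix A]{GL}.
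\end{proof}

\subsection{The Decomposition Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:jsj}]
Take $\Gamma$ from Proposition~\ref{prop:gamma}. It depends only on $L$, and it satisfies (1).

If $G$ is not QH, then $L_G$ has no clopen cut and no rational cut invariant under a maximal cyclic subgroup of $G$. So there is no splitting as in (2), and an $L_G$--tree has no edges.

If $F$ splits over $\gen g$ rel $L$, then $\bd g$ is a rational pair. Lemma~\ref{lem:stable} and Theorem~\ref{thm:cashen} give (3).

Let $T$ be an $L$--tree. Lemma~\ref{lem:elliptic} shows that $L_G\subset L(T)$ for every non-cyclic vertex group $G$. Proposition~\ref{prop:compat} and Lemma~\ref{lem:trees}(3) now give all of (4) except its last sentence.

For that sentence, choose a point or an $L_G$--tree for each non-cyclic vertex of $\Gamma$. Each incident edge group is elliptic. It fixes only one point, since a fixed arc would give a cut excluded by Proposition~\ref{prop:gamma}. Glue the trees together at these points according to the Bass--Serre tree. A non-trivial element that fixes an arc of the result lies in one non-cyclic vertex group and in no edge group, and so do its roots. Hence the minimal subtree is very small. Its dual lamination contains every $L_G$, and so it contains $L$.

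Under the finiteness hypothesis of (5) there are no deep sides, so a vertex that is not QH has no rational cuts. If $L=L_w$, then $\Gamma_w$ has the defining property of $\Gamma$, by Theorem~\ref{thm:cashen}(2). Its vertices that are not QH have no cuts, so they have no $L_G$--trees, by Lemma~\ref{lem:trees}(1).
\end{proof}

\section{Recurrent Patterns}\label{sec:recurrent}

We build an $L$--tree from a cut in two ways, according to whether there is a taut model tree.

\subsection{Unfolding}
Unfolding at a cut vertex is Whitehead's move. For its iteration in the presence of a lamination, compare Martin \cite{Mar} and Coulbois and Hilion \cite{CH}.

\begin{proposition}\label{prop:unfold}
Suppose $L$ has no clopen cut and no taut model tree. Then $L$ has a cut point. If $L$ is recurrent, there is an $L$--tree.
\end{proposition}

\begin{proof}
In any model tree there are a vertex $v$ and an edge $e$ at $v$ such that $\Wh(v)\sm e$ is a disjoint union of non-empty subgraphs $C_1$ and $C_2$. Equivariantly split $v$ into two vertices, carrying $C_1$ and $C_2$, and give each a copy of $e$. Erase vertices of valence two. The new model tree folds onto the old one, and the folding map is injective on every line of $L$.

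Starting with a Cayley tree $\tree_0$, we get model trees $\tree_k$ and maps $\phi_k\colon\tree_k\to\tree_0$ that are injective on the lines of $L$. Every edge lies on such a line, since there is no clopen cut. Each $\tree_k$ has at most $3n-3$ orbits of edges, and the total length of their images increases with $k$.

\emph{A cut point.} Choose edges $e_k\subset\tree_k$ whose images have lengths tending to infinity. Color $\bd F$ by the two sides of $e_k$. Every line of $L$ joining the two colors contains $\phi_k(e_k)$. Take two overlapping half-trees of $\tree_0$ that cover $\bd F$ and are based near the middle of $\phi_k(e_k)$. One of them is not monochrome. It points away from the first or last edge of $\phi_k(e_k)$, which we call $f_k$.

Among the half-trees that point away from $f_k$ and are not monochrome, choose one farthest from $f_k$. Translate its root to a fixed vertex. After passing to a subsequence, $f_k$ converges to some $z\in\bd F$. By the choice of half-tree, a branch that leaves the path to $f_k$ after $j$ steps has only monochrome half-trees at depth greater than $j$. So the colorings subconverge to a locally constant, non-constant coloring of $\bd F\sm\{z\}$. A line of $L$ joining its colors would contain $f_k$ for all large $k$, and so would end at $z$. Thus $z$ is a cut point.

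\emph{An $L$--tree.} Now let $L$ be recurrent. We claim that no two of the $\tree_k$ are equivariantly isomorphic. Otherwise a composition of folds would be an equivariant map of a model tree to itself that is injective on lines of $L$, shrinks no edge, and stretches some edge. A recurrent line through that edge crosses its orbit infinitely often. Points of this line would be moved unboundedly far, which is impossible for an equivariant map.

Give the edges of $\tree_k$ length one. Let $p_k$ minimize the greatest displacement $\lambda_k$ of the basis elements. By the claim, $\lambda_k\to\infty$. The trees $(\tree_k/\lambda_k,p_k)$ subconverge to an $\R$--tree $(T,p)$ with no global fixed point. Its minimal subtree is very small \cite{CL}.

Let $u$ be a subword of a recurrent line of $L$. In $\tree_k/F$ this line contains an edge path $P$ of length at most $|u|$ whose image contains $u$. By recurrence, $P$ extends to a closed edge path all of whose turns are taken by lines of $L$. After removing repetitions of oriented edges outside $P$, its length is at most $|u|+6n$. Its image is a cyclically reduced word $\gamma$ containing $u$. Bounded backtracking \cite[Lemma 3.1]{CHL08} gives
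\[d(p_k,up_k)\leq\|\gamma\|_{\tree_k}+2n\lambda_k\leq|u|+6n+2n\lambda_k.\]
Hence $d(p,up)\leq2n$ for all such $u$, and Lemma~\ref{lem:trees}(4) applies.
\end{proof}

\subsection{Cuts in a Taut Tree}

\begin{lemma}\label{lem:finite}
Let $L$ be recurrent with a taut model tree. Each axis $\bd c$ is the rim of finitely many cuts, all of them rational.
\end{lemma}

\begin{proof}
Join two branches of $\bd c$ when a line of $L$ joins them. There are finitely many $\gen c$--orbits of branches. So it suffices to show that every component of this graph has non-trivial stabilizer. A component with trivial stabilizer is finite, and its branches form a clopen set $U$. The lines leaving $U$ form an open subset of $L$, and they end in $\bd c$. By Lemma~\ref{lem:open} they are axes, so they equal $\bd c$, which has no endpoint in $U$. Thus there are no such lines, contradicting Lemma~\ref{lem:taut}.
\end{proof}

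For the rest of this subsection, $L$ is recurrent, $\tree$ is taut, and $L$ has no rational cut. We fix a cut $W=(A,B,Z)$, and let $\ell$ be the geodesic with ends $Z$.

\begin{lemma}\label{lem:clopen}
There is no proper non-empty clopen set $U$ such that all lines of $L$ leaving $U$ have an endpoint in one set $Z_0$ with $|Z_0|\leq2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:open}, the lines leaving $U$ are the axes of finitely many elements. Apply Proposition~\ref{prop:approx} to the partition $(U,\bd F\sm U)$, and add these elements to the resulting multiword $w$. Every cut of $L_w$ is then a cut of $L$. Deleting $Z_0$ from the partition gives a cut of $L_w$. By Theorem~\ref{thm:cashen}(4), $L_w$ has a clopen or rational cut, and hence so does $L$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:runs}
There are $r$ and a ray in $\ell$ on which any $r$ consecutive vertices carry branches of both colors.
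\end{lemma}

\begin{proof}
If the coloring were eventually constant at both ends of $\ell$, it would extend to a clopen partition contradicting Lemma~\ref{lem:clopen}. Orient $\ell$ so that both colors occur infinitely often in the forward direction. Suppose no $r$ works. After renaming the colors, there are vertices $v_k$ tending forward to infinity such that $v_k$ has an $A$--branch and the next $k$ vertices have only $B$--branches. Let $e_k$ be the forward edge at $v_k$. We claim that, along a subsequence, at most one line of $L$ through $e_k$ has an endpoint in $A$.

Pass to a subsequence and choose $g_k$ so that $g_kv_k=v$ and $g_ke_k=e$ are constant, and $g_kW$ converges to a cut $W'$. Let $\eta$ be the forward end of its rim. All branches of $W'$ beyond $e$ have color $B$.

Consider the lines of $L$ that start in an $A$--branch at $v$ and pass through $e$. There is at least one, since $\Wh(v)$ is connected after removing the backward direction. They form an open set, and they all end at $\eta$. By Lemma~\ref{lem:open} there is exactly one such line $m$. It is isolated in $L$, and no other line of $L$ ends at $\eta$.

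A line of $L$ through $e$ with an endpoint in $g_kA$ follows $g_k\ell$ for $k$ steps beyond $e$. So any sequence of such lines converges to $m$, and is eventually equal to $m$. This proves the claim.

The union of the $A$--branches between two of these edges $e_k$ is now a proper non-empty clopen set that at most two lines of $L$ leave. This contradicts Lemma~\ref{lem:clopen}.
\end{proof}

Code an oriented cut by the sequence of edges of $\tree/F$ along its rim, together with the colors of the branches. Among the limits of the shifts of $W$ along the ray of Lemma~\ref{lem:runs}, choose a minimal subshift. Let $\Omega$ be the closed $F$--invariant set of oriented cuts that it codes. Write $\ell_V$ for the geodesic joining the rim points of $V\in\Omega$.

Any $r$ consecutive vertices of $\ell_V$ carry both colors. The rim points of $V$ have trivial stabilizers. Indeed, otherwise some member of $\Omega$ would have an axis as its rim, and would be rational by Lemma~\ref{lem:finite}.

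\begin{lemma}\label{lem:omega}
No cut of $L$ separates the rim of a member of $\Omega$. Any two members of $\Omega$ are nested.
\end{lemma}

\begin{proof}
Let $V\in\Omega$ run from $\alpha$ to $\beta$. Suppose $W'=(A',B',\{a,b\})$ has $\alpha\in A'$ and $\beta\in B'$. Then $V$ separates $a$ from $b$, by Lemma~\ref{lem:nest}. By minimality there are $g_k$ with $g_k^{-1}V\to V$, $g_k\to\beta$, and $g_k^{-1}\to\alpha$.

For large $k$ we have $g_k(B'\cup\{a,b\})\subset B'$ and $\beta\in g_kB'$. Also $g_ka$ and $g_kb$ have the same $V$--colors as $a$ and $b$, respectively. Lemma~\ref{lem:close} gives a rational cut, a contradiction.

So members of $\Omega$ with different rims are nested. Nesting passes to limits, and $V$ is a limit of translates with other rims. This proves the second statement.
\end{proof}

\begin{proposition}\label{prop:measure}
There is an $L$--tree.
\end{proposition}

\begin{proof}
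We imitate the construction of the tree dual to a measured lamination. A shift invariant probability measure on the subshift gives an $F$--invariant measure $\mu$ on $\Omega$. It has full support, and the cuts $V$ with $\ell_V$ through a given vertex have finite measure. The cuts with a given rim point have measure zero, since otherwise Poincar\'e recurrence would make that point an end of an axis.

Fix a vertex $o$, and a triple $\tau\subset\bd F$ lying in three different directions at $o$. For almost every $V$, the rim misses $F\tau$. Let $V(g)$ be the color of the majority of $g\tau$. If $go\notin\ell_V$, this is the color of the branch containing $go$. Define
\[d(g,h)=\mu\{V: V(g)\neq V(h)\}.\]
This is finite, because $\ell_V$ meets $[go,ho]$ for each $V$ counted. Nested cuts cannot divide four elements into pairs in two different ways. So $d$ is an invariant pseudometric satisfying the four point condition. It is therefore induced by an orbit $Fp$ spanning an $\R$--tree $T$.

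\emph{There is no global fixed point.} Choose $g$ whose axis is separated by some member of $\Omega$. The members that separate $\bd g$ form an open $g$--invariant set. A small open subset of it has infinitely many disjoint translates under $\gen g$, so this set has infinite measure. Each of its members has $V(g^{-k})\neq V(g^k)$ for large $k$. Hence $d(g^{-k},g^k)\to\infty$.

\emph{Arc stabilizers are trivial.} Suppose $h\neq1$ fixes an arc of length $\epsilon>0$ in $[g_1p,g_2p]$. For every $k$, the set of $V$ with
\[V(g_1)=V(h^kg_1)\neq V(g_2)=V(h^kg_2)\]
has measure at least $\epsilon$. For such $V$, the line $\ell_V$ meets both $[g_1o,g_2o]$ and $h^k[g_1o,g_2o]$. The first condition defines a set of finite measure. So a set of cuts of measure at least $\epsilon$ satisfies the second for infinitely many $k$. All of these have $h^\infty$ as a rim point, a contradiction.

\emph{Lines of $L$ have bounded image.} Fix $C$, and let $go$ and $ho$ lie within $C$ of a line of $L$. Suppose $\ell_V$ passes within $C$ of neither. Then each of them lies in a branch containing an endpoint of that line, so $V(g)=V(h)$. Thus $d(g,h)$ is bounded in terms of $C$.

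Now apply Lemma~\ref{lem:trees}(4) to the minimal subtree of $T$.
\end{proof}

\subsection{The Splitting Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Splittings, $L$--trees, and surfaces all provide cuts. Conversely, suppose $L$ has a cut and $F$ does not split freely rel $L$. If there is no rational cut, Proposition~\ref{prop:unfold} or Proposition~\ref{prop:measure} gives an $L$--tree. If there is one, it is a cut of some $L_{w_k}$. By Theorem~\ref{thm:cashen}(4), either $F$ splits rel $w_k$, and hence rel $L$, or $L_{w_k}$ is the boundary pattern of a three-holed sphere. In the last case $L=L_{w_k}$, as in the proof of Proposition~\ref{prop:gamma}(1).

QH and exotic vertices have cuts. Let $G$ be a non-cyclic vertex that is not QH, and suppose $L_G$ has a cut. The pattern $L_G$ is recurrent and has no clopen cut. If it has no taut model tree, then $G$ is exotic by Proposition~\ref{prop:unfold}. If it has one, then Lemma~\ref{lem:finite} and Proposition~\ref{prop:gamma}(2) show that it has no rational cut. So $G$ is exotic by Proposition~\ref{prop:measure}.
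\end{proof}

\section{Topological Invariance}\label{sec:top}

Call a cut \emph{loxodromic} if some homeomorphism of $\bd F$ preserving $L$ has north--south dynamics, with the two rim points as its poles. Rational cuts are loxodromic, and the notion depends only on the pair $(\bd F,L)$. We show that the irrational cuts in exotic vertices are never loxodromic.

\subsection{Asymptotic Cuts}

\begin{lemma}\label{lem:asymp}
Let $L$, $W=(A,B,Z)$, and $\Omega$ be as in Lemma~\ref{lem:omega}. Some member of $\Omega$ has a rim point in $Z$.
\end{lemma}

\begin{proof}
Suppose not. No $V\in\Omega$ is linked with $W$, so $Z$ lies in one color of $V$. Let $D(V)$ be the other color. It is monochrome for $W$, by Lemma~\ref{lem:nest}. By Lemma~\ref{lem:omega}, any two of the sets $D(V)$ are disjoint or one contains the other. Call $V$ \emph{outermost} if $D(V)$ is maximal. Boundedly many outermost cuts pass through a vertex, since their sets $D(V)$ are disjoint and each contains a branch within distance $r$.

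By construction, $W$ agrees with members $V\in\Omega$ along arbitrarily long segments of $\ell$. If $D(V')\supset D(V)$, then $V'$ divides the branches along that segment in the same way. So $\ell_{V'}$ contains the segment, apart from $r$ vertices at each end. These $V'$ form a compact chain, and one of them is outermost. Thus there are outermost cuts $V_k$ for which the segments $\ell\cap\ell_{V_k}=[u_k,u_k']$ have lengths tending to infinity.

The two points of $Z$ and one rim point of $V_k$ lie in three different directions at $u_k$, and none of them lies in any $D(V)$. Suppose $g$ takes $u_j$ and its three directions to $u_k$ and its three directions. For any $V\in\Omega$, one of the three directions at $u_k$ misses the rim of $V$, and so is monochrome. Its color is neither $D(V)$ nor $gD(g^{-1}V)$, so these two colors are equal. Hence $gV_j$ is outermost.

It follows that the pairs $(V_k,u_k)$ lie in finitely many $F$--orbits. So do the pairs $(V_k,u_k')$. Since $V_k$ has trivial stabilizer, the triples $(V_k,u_k,u_k')$ lie in finitely many orbits. This bounds the lengths of the segments, a contradiction.
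\end{proof}

\subsection{Recognizing the Decomposition}
From now on $L$ is recurrent and has no cut point. It has a taut model tree, by Proposition~\ref{prop:unfold}. By Lemma~\ref{lem:finite} there are no deep sides, and the sides of an uncrossed pair $Z$ are the minimal colors of cuts with rim $Z$.

\begin{lemma}\label{lem:lox}
Let $G$ be a rigid or exotic vertex group, and let $W$ be a loxodromic cut with rim $Z$. Then $\bd G\sm Z$ is monochrome.
\end{lemma}

\begin{proof}
The recurrent pattern $L_G$ has no rational cut, by Proposition~\ref{prop:gamma}. It also has no cut point. Indeed, a cut point outside the edge pairs would be a cut point of $L$, by Lemma~\ref{lem:vertex}(1). A cut point in an edge pair would give a cut of $L$, with that pair as rim, that divides a side. So $L_G$ has a taut model tree.

Suppose $\bd G\sm Z$ is not monochrome. By Lemma~\ref{lem:vertex}(2), $W$ restricts to a cut of $L_G$ with rim $Z_G$. Construct $\Omega$ from this cut. By Lemma~\ref{lem:asymp}, some $V\in\Omega$ has rim $\{\xi,\zeta\}$ with $\xi\in Z_G$. Since $\xi$ has trivial stabilizer, $\xi\in Z$.

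Extend $V$ to a cut of $L$, still called $V$. No cut of $L$ separates its rim, since the restriction of such a cut would contradict Lemma~\ref{lem:omega}. Choose distinct $g_j\in G$ with $V_j=g_jV\to V$. For large $j$ the rim of $V_j$ misses $Z$, so $Z$ lies in one color of $V_j$. Let $D_j$ be the other color. Its closure misses $Z$. After passing to a subsequence, $D_j$ converges pointwise off $\{\xi,\zeta\}$ to a color $D$ of $V$.

Let $h$ be a north--south homeomorphism preserving $L$, with poles $Z$ and with $\xi$ repelling. Choose finitely many branches of the line $Z$ whose $\gen h$--translates cover $\bd F\sm Z$. Since $D$ accumulates at $\xi$, the set $h^mD$ meets one of these branches for infinitely many $m>0$. For large $m$ the rim $\{\xi,h^m\zeta\}$ of $h^mV$ misses that branch, so $h^mD$ contains it. Therefore $D\cap h^qD\neq\emptyset$ for some $q>0$. Hence $D_j\cap h^qD_j\neq\emptyset$ for large $j$.

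The cuts $V_j$ and $h^qV_j$ have different rims and are not linked, so they are nested. The colors $D_j$ and $h^qD_j$ meet, and so do the two colors containing $Z$. Thus $h^q$ or $h^{-q}$ maps the closure of $D_j$ into itself. This is impossible for a non-empty compact set that misses the poles.
\end{proof}

\begin{proposition}\label{prop:recognize}
The uncrossed rational pairs are exactly the rims of loxodromic cuts that no loxodromic cut separates.
\end{proposition}

\begin{proof}
Suppose a loxodromic cut $W$ separates an uncrossed pair $Z_0$. Then $Z_0\notin L$. By Lemma~\ref{lem:nest}, every side of $Z_0$ contains a rim point of $W$, so there are exactly two sides. By Lemma~\ref{lem:lox}, both adjacent vertices are QH.

Collapse the edges at the orbit of $Z_0$. As in the proof of \cite[Theorem 4.25]{Cas}, this glues surfaces along boundary curves or attaches a M\"obius band. Since $Z_0\notin L$, the induced pattern of the new vertex is the boundary pattern of the new surface. A closed curve that crosses the gluing curve gives a rational cut separating $Z_0$, and it extends to $F$. This contradicts the choice of $Z_0$. So no loxodromic cut separates an uncrossed rational pair.

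Conversely, let $W$ be loxodromic, with a rim $Z$ that is not an uncrossed rational pair. By the above and Lemma~\ref{lem:nest}, no edge cut of $\Gamma$ separates $Z$. So $Z$ is carried by a non-cyclic vertex group $G$. By Lemma~\ref{lem:vertex}(2), $W$ restricts to a cut of $L_G$. By Lemma~\ref{lem:lox}, $G$ is QH. A boundary line of the surface is not the rim of a cut of $L_G$. So $Z$ is crossed by a non-peripheral axis, and is separated by a rational cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By Proposition~\ref{prop:recognize}, the homeomorphism preserves uncrossed rational pairs. It preserves their sides, which are minimal colors. By the description of adjacency in Proposition~\ref{prop:gamma}, it induces an isomorphism of Bass--Serre trees. It respects each limit set $\bd G$, which is the complement of the far sides, and hence each induced pattern $L_G$.

By Lemma~\ref{lem:lox}, a non-cyclic vertex is QH exactly when some loxodromic cut takes both colors on $\bd G$. By Theorem~\ref{thm:split}, it is rigid exactly when $L_G$ has no cut. So the types are preserved.
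\end{proof}

\end{document}
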